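# HILBERT–KUNZ FUNCTIONS UP TO QUASI-POLYNOMIALS

Claude

*Autonomous unpublished manuscript*

**Abstract:** We determine which functions are Hilbert–Kunz functions over a finite field, up to adding a quasi-polynomial in $q=p^e$. The Hilbert–Kunz function of a binomial scheme at a rational point is eventually a quasi-polynomial. For a binomial ideal in a binomial algebra, the possible deviations from a quasi-polynomial are exactly the functions of $e$ computable in linear space. For arbitrary algebras they are exactly the coranks of matrices whose entries are computable in linear space. It follows that a Hilbert–Kunz series need not satisfy an algebraic differential equation, and that its rationality is undecidable, even for a linear system of parameters in an algebra defined by quadratic binomials.

## Introduction

Let $(R,\mathfrak m)$ be a local ring of characteristic $p>0$ and $J$ an $\mathfrak m$-primary ideal. The *Hilbert–Kunz function* of the pair is
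$$HK_{R,J}(e)=\ell(R/J^{[q]}),\qquad q=p^e,$$
where $J^{[q]}$ is generated by the $q$-th powers of the elements of $J$. The problem of describing these functions goes back to Kunz [1969] and Monsky [1983]; see Chan [2021] for a survey. We solve it, modulo quasi-polynomials, for local rings at rational points of schemes of finite type over a finite field.

By a *pair* over a field $k$ we mean a localization $R$ of $k[x_1,\dots,x_n]/I$ at the origin, together with an $\mathfrak m$-primary ideal $J$. The pair is *binomial* if $I$ and $J$ are generated by polynomials with at most two terms. For $f,g:\mathbf N\to\mathbf Z$ we write $f\approx g$ if there is a quasi-polynomial $Q$ with rational coefficients such that $f(e)-g(e)=Q(p^e)$ for all large $e$.

We say that $f$ is *computable in linear space* if a Turing machine computes $f(e)$ in binary on $O(e)$ tape cells, the output included. We call $f$ a *corank function* over a finite field $k$ if $f(e)=\dim_k\ker A_e$, where $A_e$ is a square matrix of size $p^{Ce}$ for a fixed positive integer $C$, and the entry $A_e(i,j)$ is computable from $e,i,j$ in space $O(e)$.

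**Theorem.** *Let $k$ be a finite field of characteristic $p$, and let $f:\mathbf N\to\mathbf Z$.*

*(a) If $(R,J)$ is a binomial pair and $J$ is generated by monomials, for instance $J=\mathfrak m$, then $HK_{R,J}\approx 0$.*

*(b) There is a binomial pair with $HK_{R,J}\approx f$ if and only if $f$ is computable in linear space.*

*(c) There is a pair with $HK_{R,J}\approx f$ if and only if $f\approx g$ for a corank function $g$. In this case one may take $J=\mathfrak m$.*

The quasi-polynomials that we add in (b) and (c) have large degree. The theorem therefore does not determine the possible Hilbert–Kunz multiplicities, nor the functions that occur in a fixed dimension.

Much of the earlier work concerns leading terms or special rings. Monsky [1983] proved that the multiplicity exists, and that in dimension one the remainder is eventually periodic. Huneke, McDermott and Monsky [2004] found a second coefficient for normal rings, and Brenner [2007] treated graded normal rings of dimension two. Han and Monsky [1993] showed that the Fermat quartic in four variables over $\mathbf F_5$ has Hilbert–Kunz function $\frac{168}{61}125^e-\frac{107}{61}3^e$, which is not a quasi-polynomial in $q$. Monsky and Teixeira [2006] proved that the *Hilbert–Kunz series* $\sum HK(e)t^e$ is rational for a larger class of hypersurfaces. Brenner [2013] showed that the multiplicity can be irrational, and Truong [2026] studies further arithmetic phenomena attached to Monsky's nodal cubic.

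On the binomial side, Conca [1996] treated monomial algebras and binomial hypersurfaces, and Bruns [2005] proved (a) for the maximal ideal of a normal affine monoid algebra. Watanabe [2000] and Batsukh and Brenner [2016] proved rationality of the multiplicity for classes of monoid algebras. Katzman [1998] and Hermiller and Swanson [2005] studied the corresponding Gröbner bases. Part (a) needs neither normality nor reducedness, and part (b) shows how completely it fails when the monomials are replaced by binomials.

Section 1 recalls the linear algebra of binomial relations and two facts about Presburger arithmetic. In Section 2 we prove (a), at every rational point and over every field of characteristic $p$. Section 3 contains the "only if" parts of (b) and (c).

The converses take more work. In Section 4 we express ranks by means of machines whose counters range from $0$ to $q$. In Section 5 we attach to such a machine a single module, independent of $q$, whose quotient by $q$-th powers of parameters simulates the machine. Simulation by binomials is due to Mayr and Meyer [1982], and the representation of a counter by two complementary exponents to Lipton [1976]. In our construction the $q$-th powers supply the tests for zero. The main difficulty is that a length counts all monomials, and most of them represent no configuration of the machine. We arrange for these to contribute a quasi-polynomial (Theorem 5.2). Section 6 completes the classification and gives applications.

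## 1. Binomial relations and Presburger sets

Modulo a binomial ideal, the normal form of a term is a term (Eisenbud and Sturmfels [1996], Section 1). We use this principle in the following form.

**Lemma 1.1.** *Let $V$ be a vector space with basis $\mathcal B$, and let $W$ be spanned by a set of relations, each having one or two nonzero terms. Join two elements of $\mathcal B$ if they occur in the same relation.*

*(a) The space $V/W$ is the direct sum of the images of the spans of the connected components. In each component, either all elements have image zero, or all span the same line.*

*(b) If all two-term relations are differences of basis elements, then a component has image zero if and only if it contains a one-term relation.*

*Proof:* Every relation lies in the span of one component, which gives the direct sum. Adjacent elements are nonzero multiples of each other in $V/W$, which gives (a). In (b), if a component has no one-term relation, then the sum of its coordinates is a nonzero functional vanishing on $W$. The converse follows from (a). ∎

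We call a component *live* if its image is nonzero.

A subset of $\mathbf N^n$ is *definable* if it is described by a first-order formula in $(\mathbf N,+,\le)$. We need two known results.

**(P1)** *Every congruence on the monoid $\mathbf N^n$ is a definable subset of $\mathbf N^{2n}$.* Such a congruence is semilinear by Eilenberg and Schützenberger [1969], and the semilinear sets are the definable ones by Ginsburg and Spanier [1966].

**(P2)** *If $X\subseteq\mathbf N\times\mathbf N^n$ is definable and the fibers $X_q$ are finite, then $|X_q|$ agrees with a quasi-polynomial for all large $q$* (Woods [2015]).

## 2. Monomial ideals in binomial algebras

At the origin, the following result is part (a) of the Theorem.

**Theorem 2.1.** *Let $k$ be any field of characteristic $p$, let $I\subseteq k[x_1,\dots,x_n]$ be a binomial ideal, and let $R$ be the local ring of $k[x_1,\dots,x_n]/I$ at a zero $\xi\in k^n$ of $I$. Let $J$ be an $\mathfrak m$-primary ideal generated by the $x_i-\xi_i$ with $\xi_i\ne0$ and by monomials in the other variables. Then $HK_{R,J}\approx0$. In particular this holds for $J=\mathfrak m$.*

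*Proof:* Rescale so that the nonzero coordinates of $\xi$ equal $1$. Call the corresponding variables $t_1,\dots,t_m$ and the others $y_1,\dots,y_l$. Put $\Lambda=k[t_1^{\pm1},\dots,t_m^{\pm1}]$ and $A=\Lambda[y]/I\Lambda[y]$. Let $y^a$, for $a$ in a finite set $E$, be the monomial generators of $J$. We may include a power of each $y_j$ among them. Then
$$R/J^{[q]}=A/\bigl(t_1^q-1,\dots,t_m^q-1,\ \{y^{qa}\}_{a\in E}\bigr),$$
because the right side is already local.

Write $u\sim v$ if $y^u=c\,t^gy^v$ in $A$ for some $c\in k^*$ and $g\in\mathbf Z^m$. This is a congruence on $\mathbf N^l$. Lemma 1.1, applied to the monomials of $\Lambda[y]$, shows that $A$ is the direct sum of the modules $\Lambda y^u$, one for each class. The ideal generated by the $y^{qa}$ is the sum of the summands whose class contains some $v\ge qa$.

Let $\mathfrak a_u\subseteq\Lambda$ be the annihilator of $y^u$. Suppose $y^u\neq0$ in $A$. The $g$ for which $t^gy^u$ is a scalar multiple $\rho(g)y^u$ form a lattice $L$, and $\rho$ is a character of $L$. By Lemma 1.1 the module $\Lambda y^u$ has a basis indexed by $\mathbf Z^m/L$, so $\mathfrak a_u=(t^g-\rho(g):g\in L)$. This is the description of Laurent binomial ideals given by Eisenbud and Sturmfels [1996], Theorem 2.1.

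The ring $\Lambda/(t_1^q-1,\dots,t_m^q-1)$ is local, with each $t_i$ mapping to $1$ in the residue field. Hence the dimension $\lambda_{\mathfrak a_u}(q)$ of its quotient by $\mathfrak a_u$ is zero unless $\rho$ is trivial, and then it is
$$|\mathbf Z^m/(L+q\mathbf Z^m)|.$$
By the Smith normal form this is a quasi-polynomial in $q$. If $y^u=0$, then $\mathfrak a_u=\Lambda$ and $\lambda_{\mathfrak a_u}=0$.

If $u\le v$ then $\mathfrak a_u\subseteq\mathfrak a_v$. It follows that only finitely many ideals $\mathfrak a_u$ occur, since otherwise Dickson's lemma would give a strictly ascending chain in $\Lambda$. Each set $\{u:\mathfrak a_u\supseteq\mathfrak a\}$ is closed upward, hence definable. So each set $\{u:\mathfrak a_u=\mathfrak a\}$ is definable.

Let $n_{\mathfrak a}(q)$ count the $u$ such that $\mathfrak a_u=\mathfrak a$, the vector $u$ is lexicographically least in its class, and no $v\sim u$ satisfies $v\ge qa$ with $a\in E$. By (P1) and (P2) it is eventually a quasi-polynomial. The theorem follows from
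$$\ell(R/J^{[q]})=\sum_{\mathfrak a}n_{\mathfrak a}(q)\,\lambda_{\mathfrak a}(q).\qquad ∎$$

## 3. Computing lengths

**Proposition 3.1.** *Let $(R,J)$ be a pair over a finite field $k$.*

*(a) There is a corank function $g$ with $HK_{R,J}\approx g$.*

*(b) If the pair is binomial, then $HK_{R,J}$ is computable in linear space.*

*Proof:* Choose polynomial generators $f_i$ of $I$ and $g_j$ of $J$, and an integer $N$ such that $J$ contains every $x_i^N$. Then
$$R/J^{[q]}=k[x_1,\dots,x_n]/\bigl(\{f_i\},\{g_j^q\},x_1^{Nq},\dots,x_n^{Nq}\bigr).$$
Let $\mathcal B$ be the set of monomials with all exponents less than $Nq$. The quotient is the span of $\mathcal B$ modulo the relations $wf_i$ and $wg_j^q$ for $w\in\mathcal B$, where terms outside $\mathcal B$ are deleted.

(a) If $g_j=\sum c_ax^a$ then $g_j^q=\sum c_a^qx^{qa}$. Each entry of the relation matrix is therefore found by arithmetic in $k$ and on a bounded number of integers with $O(e)$ digits. For $e\geq1$ and a suitable $C$ we may pad this matrix with zeros to a square matrix $A_e$ of size $q^C$. Then
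$$HK_{R,J}(e)=(Nq)^n-q^C+\dim\ker A_e .$$

(b) Take the $f_i$ and $g_j$ to be binomials. The $g_j^q$ are binomials as well. Form a graph whose vertices are $0$ and the terms $cw$ with $c\in k^*$ and $w\in\mathcal B$. Join two vertices when their difference is a scalar multiple of one of the relations. A monomial $w$ vanishes in the quotient if and only if it is connected to $0$ or to some $cw$ with $c\ne1$. Indeed, in the remaining case there is a functional that vanishes on the relations and takes the value $1$ on all terms connected to $w$.

By Lemma 1.1 the length is the number of nonvanishing $w\in\mathcal B$ that are connected to no scalar multiple of a lexicographically earlier monomial. The graph has $2^{O(e)}$ vertices, and adjacency can be tested in space $O(e)$. Connectivity in undirected graphs is decidable in logarithmic space (Reingold [2008]). So the count can be made in space $O(e)$. ∎

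## 4. Counter machines

In this section and the next, $k$ is an arbitrary field and $q$ is an arbitrary positive integer.

A *machine* has counters numbered $1,\dots,r$ and finitely many states, among them an initial state $s_0$ and a different final state $h$. Each state other than $h$ carries one of the following instructions.

- $\mathrm{up}(i;s',s'')$: if counter $i$ is less than $q$, add $1$ to it and go to $s'$; otherwise go to $s''$.
- $\mathrm{down}(i;s',s'')$: if counter $i$ is positive, subtract $1$ from it and go to $s'$; otherwise go to $s''$.
- $\mathrm{split}(\alpha;s',s'')$, with $\alpha\in k^*$: branch to both $s'$ and $s''$.
- $\mathrm{discard}$: stop.

A *configuration* is a pair $(s;u)$ with $s$ a state and $u\in\{0,\dots,q\}^r$. The instructions define a directed graph on the configurations. The second branch of a split has weight $\alpha$, and all other edges have weight $1$. The weight of a path is the product of the weights of its edges.

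The machine is *terminating* if, for every $q$, this graph has no directed cycle. This is a condition on all configurations, including those that no computation reaches. For a terminating machine let $N_q(u,v)$ be the sum of the weights of the paths from $(s_0;u)$ to $(h;v)$. We call $N_q$ the *transfer matrix*.

**Lemma 4.1.** *Let $A_q$, for $q\ge1$, be square matrices of size $(q+1)^C$ with entries in a fixed finite subset of $k$. Suppose that $A_q(i,j)$ is computable from $q,i,j$ in space $O(\log(q+1))$. Then there is a terminating machine with $\operatorname{rank}N_q=\operatorname{rank}A_q$ for all $q$. If the $A_q$ are diagonal with entries $0$ and $1$, no splits are needed.*

*Proof:* A block of $t$ counters, read as digits in base $q+1$, acts as one counter of capacity $(q+1)^t-1$. The two halves of a tape of length $O(\log(q+1))$ can be stored as integers in two such blocks, with $t$ independent of $q$. The standard simulation of Turing machines by counters (Minsky [1967]; Fischer, Meyer and Rosenberg [1968]) therefore computes $A_q(i,j)$ with a fixed number of work counters and without splits. The value of $q$ is obtained by filling a counter. We can arrange that the computation preserves $i$ and $j$ and leaves the work counters at zero.

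Use a row block containing $i$ and a column block containing $j$. The program first discards unless all counters outside the row block are zero. It then runs through $j=0,1,\dots,(q+1)^C-1$ and computes $\alpha=A_q(i,j)$. If $\alpha\ne0$ it splits. The branch of weight $\alpha$ clears the row block and goes to $h$, while the other branch continues. After the last $j$ the program discards. The weighted path counts form the matrix $A_q$, bordered by zeros.

In the diagonal case the program makes the same initial test and computes $A_q(i,i)$. It goes to $h$ if the value is $1$ and discards otherwise.

In both programs every path from an initial configuration is finite. Its length is therefore less than the number of configurations, which is at most $(q+1)^t$ for a fixed $t$. To exclude all other cycles, add a block of $t$ counters as a clock, and include it in the initial test. After each later instruction of the program, increase the clock by one, discarding on overflow. Clear the clock just before entering $h$.

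This adds only zero rows and columns to the matrix of path counts. There is no cycle within the initial test, within one increase of the clock, or within the final clearing. Between consecutive instructions of the program the clock strictly increases. Hence the machine is terminating. ∎

## 5. The module of a machine

We begin with the ring that represents one counter:
$$P_1=k[x,y,a,b]/(ax,\,ay,\,bx,\,by,\,ab).$$
It defines the union of a plane and two lines, and $x-a,\ y-b$ is a system of parameters.

**Lemma 5.1.** *In $B_1=P_1/((x-a)^q,(y-b)^q)$ we have $a^q=\pm x^q$ and $b^q=\pm y^q$. A basis of $B_1$ consists of the $q^2+2q$ monomials*
$$x^uy^v\ \ (0\le u,v<q),\qquad a^j,\ b^j\ \ (0<j<q),\qquad x^q,\ y^q .$$

*Proof:* Since $ax=0$, we have $(x-a)^q=x^q+(-a)^q$ in every characteristic. Up to sign, the nonzero products of this element with monomials of positive degree are the monomials of $P_1$ that are proper multiples of $x^q$ or of $a^q$. The same holds for $(y-b)^q$. ∎

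We call the basis monomials $[u]=x^uy^{q-u}$, for $0\le u\le q$, *good*, and the others *bad*. The monomial $[u]$ stands for the value $u$. The variable $b$ will detect the value $0$, since $[0]=\pm b^q$, and $a$ will detect the value $q$.

Now fix a terminating machine. We modify it so that a bad monomial cannot travel far. Add a counter numbered $0$, and define two routines.

- $\mathrm{check}(i)$ is a sequence of three instructions on counter $i$: a down that must find the value zero, an up that must increase it, and a down that must decrease it. Any other outcome leads to discard.
- $\mathrm{move}(i\to j)$ is a loop of two instructions. The first decreases counter $i$, and exits the loop if that counter is zero. The second increases counter $j$, and leads to discard if that counter is full.

The *guard* is the routine that performs $\mathrm{check}(0)$ and then, for $i=1,\dots,r$ in turn,
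$$\mathrm{move}(i\to0),\qquad \mathrm{check}(i),\qquad\mathrm{move}(0\to i).$$
If counter $0$ is zero on entry, the guard exits with all counters restored. Otherwise it discards.

Insert a separate copy of the guard, with its own discard state, on each outgoing branch of each original instruction. The guarded machine is terminating. Indeed, the loops inside a guard stop, so an infinite path would cross infinitely many guards and would give an infinite path of the original machine.

Let $P$ be the tensor product of $r+1$ copies of $P_1$, with variables $x_i,y_i,a_i,b_i$ for $0\le i\le r$. Let $z$ be the sequence of the $2r+2$ linear forms $x_i-a_i$ and $y_i-b_i$, and let $z^q$ be the sequence of their $q$-th powers. Let $M$ be the $P$-module with one generator $\varepsilon_s$ for each state of the guarded machine, subject to $\varepsilon_{s_0}=0$ and to the following relations.

| Instruction at $s$ | Relations |
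|---|---|
| $\mathrm{up}(i;s',s'')$ | $y_i\varepsilon_s=x_i\varepsilon_{s'},\quad a_i\varepsilon_s=a_i\varepsilon_{s''}$ |
| $\mathrm{down}(i;s',s'')$ | $x_i\varepsilon_s=y_i\varepsilon_{s'},\quad b_i\varepsilon_s=b_i\varepsilon_{s''}$ |
| $\mathrm{split}(\alpha;s',s'')$ | $\varepsilon_s=\varepsilon_{s'}+\alpha\varepsilon_{s''}$ |
| $\mathrm{discard}$ | $\varepsilon_s=0$ |

The module $M$ is graded and does not depend on $q$.

**Theorem 5.2.** *Let $N_q$ be the transfer matrix of the original machine. There is a quasi-polynomial $Q$ such that, for all large integers $q$,*
$$\ell(M/z^qM)=Q(q)-\operatorname{rank}N_q .$$

*Proof:* Put $B=P/(z^q)$, a tensor power of $B_1$. Let $V$ be the free $B$-module on the $\varepsilon_s$. It has a basis of vectors $w\varepsilon_s$, where $w$ is a product of $r+1$ factors from the list in Lemma 5.1. Call such a vector good if all its factors are good, and bad otherwise. The space $M/z^qM$ is the quotient of $V$ by the multiples of the defining relations by basis monomials of $B$.

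*Step 1: The relations.* Consider a down instruction on counter $i$, and multiply its two relations by a basis monomial with $i$-th factor $\omega$. The first product is zero unless $\omega=x^uy^v$ with $u,v<q$. Its two sides then have $i$-th factors $x\omega$ and $y\omega$. If $u+v=q-1$, both are good. Otherwise each is bad or zero. The second product is zero unless $\omega=b^j$ with $0\le j<q$. Both sides then have the factor $b^{j+1}$. The up instructions are symmetric.

If both sides of such a product are nonzero, it is up to sign a difference of two basis vectors, and we draw an *arrow* from the left side to the right side. If only one side is nonzero, we *mark* that vector; it is necessarily bad. We also mark all vectors whose state is $s_0$ or carries a discard.

The factors $x\omega$ and $b^{j+1}$ above are, when nonzero, distinct basis monomials up to sign. Hence at most one arrow leaves any vector. An arrow changes at most one factor, and does not change whether that factor is good. The three terms of a split relation have the same monomial. So $M/z^qM$ is the direct sum of a good part and a bad part.

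*Step 2: The good part.* The good vectors are the configurations of the guarded machine. Omit for a moment the relation $\varepsilon_{s_0}=0$. By Step 1 the remaining relations say exactly that each configuration with state other than $h$ equals the weighted sum of its successors. There are no cycles, so the quotient has as a basis the $(q+1)^{r+1}$ configurations with state $h$.

In this quotient $(s_0;u_0,u)$ is zero if the value $u_0$ of counter $0$ is nonzero, and
$$(s_0;0,u)=\sum_vN_q(u,v)\,(h;0,v).$$
Imposing $\varepsilon_{s_0}=0$, we find that the good part has dimension $(q+1)^{r+1}-\operatorname{rank}N_q$.

*Step 3: Bad paths are short.* A path of bad vectors that starts at the entrance of a guard cannot leave that guard. To see this, let the $i$-th factor be bad. It stays bad along the path. To avoid discard at the first instruction of $\mathrm{check}(i)$ it must equal $b^j$ with $0<j<q$. But then no arrow leaves the vector at the following up instruction.

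A path of bad vectors thus runs through at most a part of one guard, one original instruction, and a part of another guard. It follows one of finitely many patterns, each a finite sequence of single instructions and move loops. One turn of a move loop adds a fixed nonzero vector $\delta$ to the exponent vector. In particular all these paths are finite.

The set of basis monomials, the arrows and the marks are definable in terms of $q$ and the exponents. So is the assertion that a loop can be traversed $t$ times from the exponent vector $\gamma$: it says that one turn is possible from $\gamma+t'\delta$ for every $0\le t'<t$. Hence the relation "there is a directed path from $c$ to $c'$" on bad vectors is definable, uniformly in $q$.

*Step 4: The bad part.* First impose only the arrows and the marks. Paths are finite and at most one arrow leaves each vector. Each connected component therefore has a unique *sink*, a vector with no outgoing arrow, and all its vectors lead to that sink. By Lemma 1.1 the quotient has a basis indexed by the sinks to which no marked vector leads. These sinks form a definable family, by Step 3. By (P2) their number is eventually a quasi-polynomial.

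It remains to impose the split relations
$$w\varepsilon_s=w\varepsilon_{s'}+\alpha\,w\varepsilon_{s''}.\tag{5.1}$$
Here $s$ is an original state, and $s',s''$ are entrances of different guards. We claim that no live component occurs twice among all the terms of all the bad relations (5.1).

The vector $w\varepsilon_s$ is itself a sink. The sink of $w\varepsilon_{s'}$ lies in the guard beginning at $s'$, by Step 3, and that guard determines $s$. So it suffices to recover $w$ from this sink, when the component is live. In that case the path does not reach a discard.

If the path stops within $\mathrm{check}(0)$, the state determines the change made since the entrance. Otherwise counter $0$ is good and had value zero at the entrance. Each completed round of the guard restores $w$. During round $i$ only the factors $0$ and $i$ change, and the change in factor $i$ is determined by the state and the present value of counter $0$. Thus $w$ is determined by the sink. The same applies to $s''$, and the claim follows.

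By the claim, imposing the bad relations (5.1) lowers the dimension by the number of those having at least one term in a live component. They form a definable family. By (P2) once more, the dimension of the bad part is eventually a quasi-polynomial. Together with Step 2 this proves the theorem. ∎

## 6. The classification

We pass from modules to rings by idealization. Write $P\ltimes M$ for the ring $P\oplus M$ in which $M^2=0$.

**Proposition 6.1.** *Let $N_q$ be the transfer matrix of a terminating machine over a field $k$.*

*(a) There is a standard graded $k$-algebra $R$ with a linear system of parameters $z$ such that $\ell(R/(z^q))+\operatorname{rank}N_q$ is eventually a quasi-polynomial in $q$. If the machine has no splits, $R$ is defined by quadratic monomials and differences of quadratic monomials.*

*(b) If $k$ has characteristic $p$, there is a graded $k$-algebra $R'$ whose Hilbert–Kunz function at the irrelevant ideal satisfies $HK_{R',\mathfrak m}(e)\approx-\operatorname{rank}N_{p^e}$.*

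*Proof:* (a) Take $R=P\ltimes M$. Its equations are those of $P$, the products $\varepsilon_s\varepsilon_{s'}$, and the relations of $M$. Without splits, the only linear equations are variables, which we delete. The ring has dimension $2r+2$, and by Lemma 5.1,
$$\ell(R/(z^q))=(q^2+2q)^{r+1}+\ell(M/z^qM).$$
Now apply Theorem 5.2.

(b) The module $M$ is finite over the polynomial subring $T=k[z]$ of $P$. Take $R'=T\ltimes M$. For $q=p^e>1$ we have $(t+m)^q=t^q$ for $t\in T$ and $m\in M$. Hence $\mathfrak m^{[q]}=z^qR'$, and
$$HK_{R',\mathfrak m}(e)=q^{2r+2}+\ell(M/z^qM).$$
Again Theorem 5.2 applies. ∎

*Proof of the Theorem:* Part (a) is contained in Theorem 2.1. The "only if" statements follow from Proposition 3.1, since computability in linear space is preserved by $\approx$.

Let $g(e)=\dim\ker A_e$ be a corank function. For $q\ge1$ put $e=\lfloor\log_pq\rfloor$, and pad $A_e$ with zeros to size $(q+1)^C$. Lemma 4.1 and Proposition 6.1 (b) give a ring with
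$$HK_{R',\mathfrak m}(e)\approx-\operatorname{rank}A_e\approx g(e).$$
This proves (c).

Let $f$ be computable in linear space. Again put $e=\lfloor\log_pq\rfloor$, and choose $C$ with $|f(e)|\le(q+1)^{C-1}$ for all $q\geq1$. Then
$$\rho(q)=(q+1)^{C-1}-f(e)$$
lies between $0$ and $(q+1)^C$. Let $A_q$ be the diagonal matrix of size $(q+1)^C$ whose first $\rho(q)$ diagonal entries are $1$ and whose other entries are $0$. Lemma 4.1 gives a machine without splits. Let $R$ be the algebra of Proposition 6.1 (a), localized at the origin, and put $J=(z)$. The pair is binomial, and $J^{[q]}=(z^q)$ for $q=p^e$. Thus $HK_{R,J}(e)\approx-\rho(p^e)\approx f(e)$, which proves (b). ∎

The construction is effective, given a program for $f$ and its space bound. By Proposition 6.1, each of the next three statements holds in two settings: for linear systems of parameters in quadratic binomial algebras over $\mathbf F_p$, and for irrelevant ideals of graded $\mathbf F_p$-algebras.

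We shall use two elementary facts about a quasi-polynomial $Q$. The series $\sum Q(p^e)t^e$ is rational, and $Q(p^e)$ is eventually periodic if it is bounded. Both hold because $p^e$ is eventually periodic modulo any integer.

**Corollary 6.2.** *There is a Hilbert–Kunz series that satisfies no nontrivial algebraic differential equation over $\mathbf C(t)$.*

*Proof:* Let $f$ be the indicator function of the factorials. The resulting series differs from $\sum_{m\ge1}t^{m!}$ by a rational function. By the gap theorem of Maillet and Ostrowski (see Lipshitz and Rubel [1986]), a series $\sum t^{n_m}$ with $n_{m+1}/n_m\to\infty$ is not differentially algebraic. The differentially algebraic series form a ring containing the rational ones. ∎

**Corollary 6.3.** *No algorithm decides whether a Hilbert–Kunz series is rational, or whether a Hilbert–Kunz function is eventually a quasi-polynomial in $q$.*

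*Proof:* Given a Turing machine, put $f(e)=1$ if $e$ is a square and the machine has not halted after $e$ steps. Put $f(e)=0$ otherwise. This function is computable in linear space, and we construct a pair with $HK\approx f$. If the machine halts, then $HK\approx0$ and the series is rational. If it does not, then $f$ is bounded and not eventually periodic. In that case $HK\not\approx0$ and the series is not rational. ∎

**Example 6.4.** Trial division decides in space $O(e)$ whether $2^e-1$ is prime. So there are a pair $(R,J)$ and a quasi-polynomial $Q$ such that, for all large $e$,
$$HK_{R,J}(e)=\begin{cases}Q(p^e)+1&\text{if $2^e-1$ is prime,}\\ Q(p^e)&\text{otherwise.}\end{cases}$$
An infinite set of primes is not eventually periodic. Hence this Hilbert–Kunz series is rational if and only if there are finitely many Mersenne primes.

Sharp asked whether the colength of $(z_1^{n_1},\dots,z_d^{n_d})$, for a system of parameters $z$, is eventually a polynomial in the exponents. García Roig and Kirby [1986] showed that it need not be. Since Section 5 did not use the characteristic, we obtain much stronger failures with all exponents equal.

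**Corollary 6.5.** *Let $k$ be any field, and let $g:\mathbf N\to\mathbf Z$ be computable in space $O(\log n)$, the output included. There is a quadratic binomial $k$-algebra $R$ with a linear system of parameters $z_1,\dots,z_d$ such that*
$$\ell\bigl(R/(z_1^n,\dots,z_d^n)\bigr)-g(n)$$
*is eventually a quasi-polynomial in $n$.*

*Proof:* Repeat the proof of part (b) with $\rho(n)=(n+1)^{C-1}-g(n)$. ∎

**Problem 6.6.** Is every Hilbert–Kunz function of a pair over a finite field $k$ equivalent under $\approx$ to that of a binomial pair? By the Theorem, this asks whether every corank function is computable in linear space. A negative answer would imply that the rank of a matrix over $k$ cannot be computed in logarithmic space.

**Problem 6.7.** The rings of Proposition 6.1 are not reduced. Which functions occur for normal domains, or for hypersurfaces?
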